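# A short proof of global well-posedness for the master equation of mean field games of controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the theorem of Liu, Liu, Mou and Sun on global classical solutions of the master equation for mean field games of controls. It covers Lasry–Lions and displacement λ-monotonicity, common noise, and data that are only $C^2$. The tools are the contraction principle, Gronwall's lemma, Itô's formula in $\mathbb R^d$ and the Cameron–Martin formula. Read literally, the original statement is false in two respects. We correct both and show by examples that corrections are unavoidable.

## 1. The theorem

### Setting

Let $\mathbf d_1,\mathbf d_2$ be the Wasserstein distances. The space $\mathcal P_2$ carries the topology of $\mathbf d_2$. We write $|\mu|_2^2$ for the second moment of $\mu$ and $\mu+z$ for its translate by $z$.

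Subscripts on $V,G,H$ and similar functions denote derivatives. Thus $f_\mu(\mu,y)$ is the Lions derivative and $f_{y\mu}$ is its derivative in $y$. For a $C^1$ function, $\sup|f_\mu|$ is the $\mathbf d_1$-Lipschitz constant. Bounded continuous mixed derivatives commute.

Let $H(x,p,\rho)$, $\rho\in\mathcal P_2(\mathbb R^{2d})$, be the Hamiltonian called $\widehat H$ in [1]. The fixed-point assumption of [1] serves only to define it. Given $V(t,x,\mu)$, put
$$U=V_x,\qquad \rho=(\mathrm{id},U(t,\cdot,\mu))_\#\mu,\qquad b(t,x,\mu)=H_p(x,U(t,x,\mu),\rho).$$
The master equation is
$$V_t+\mathcal AV+H(x,U,\rho)=0,\qquad V(T,\cdot,\cdot)=G,\tag{1}$$
where
$$\mathcal AV=\tfrac12\operatorname{tr}V_{xx}+\int\Big[\tfrac12\operatorname{tr}V_{y\mu}+b(t,y,\mu)\cdot V_\mu\Big]\mu(dy)+\tfrac{\beta^2}2\operatorname{tr}V_{zz}.$$
Here $V_{zz}$ is the Hessian of $z\mapsto V(t,x+z,\mu+z)$ at $0$. This is the equation of [1] with the common-noise terms grouped, because for smooth $V$
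$$\operatorname{tr}V_{zz}=\operatorname{tr}\Big[V_{xx}+\int(2V_{x\mu}+V_{y\mu})\,d\mu+\iint V_{\mu\mu}\,d\mu\,d\mu\Big].\tag{2}$$

The hypotheses of [1] are the following.

**(G)** $G\in C^2$, and $G_x,G_{xx},G_{x\mu}$ are bounded.

**(H)** $H\in C^2$, and $H_x,H_p,H_\rho,H_{xx},H_{xp},H_{pp},H_{x\rho},H_{p\rho}$ are bounded when $p$ is bounded. Moreover $|H_x|\le C_0(1+|p|)$, $H_{pp}\le-c_0I$ and $|H_{p\rho_2}|\le c_1<c_0$. The index $\rho_2$ denotes the last $d$ components of the Lions derivative.

**(LL)** For all $\mu^1,\mu^2$, we have $\int(G(\cdot,\mu^1)-G(\cdot,\mu^2))\,d(\mu^1-\mu^2)\ge0$ and
$$M^{\rm LL}:=\int(H^1-H^2)\,d(\mu^1-\mu^2)-\int(p^1-p^2)\cdot(H_p^1\,d\mu^1-H_p^2\,d\mu^2)\ge0.$$
Here $p^i=\varphi(\cdot,\mu^i)$ for any $\varphi\in C^1$ with $\varphi,\varphi_x$ bounded, and $H^i,H^i_p$ are evaluated at $(x,p^i(x),(\mathrm{id},p^i)_\#\mu^i)$.

**(DM)** There is $\lambda\ge0$ such that, for any two square-integrable pairs $(X^i,Y^i)$,
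$$E[\delta G_x\cdot\delta X+\lambda|\delta X|^2]\ge0,\qquad M^{\rm DM}:=E[\delta H_x\cdot\delta X-\delta H_p\cdot(\delta Y+2\lambda\,\delta X)]\ge0.$$
Here $\delta$ is the value for $i=1$ minus the value for $i=2$. The function $G_x$ is evaluated at $(X^i,\mathcal L(X^i))$, and $H_x,H_p$ at $(X^i,Y^i,\mathcal L(X^i,Y^i))$.

Call a function *tempered* if it is bounded by $C(1+|x|+|\mu|_2)^m$ for some $C,m$. A derivative in $\mu$ may carry a further factor $1+|y|$ for each new variable $y$.

A *classical solution* on $[t_0,T]$ is a continuous tempered $V$ with $V(T)=G$ such that:

- $V_t,V_x,V_{xx},V_\mu,V_{x\mu},V_{y\mu}$, and $V_{zz}$ if $\beta>0$, are continuous and tempered on each $[t_0,T']$ with $T'<T$;
- $V_x,V_{xx},V_{x\mu}$ are bounded;
- equation (1) holds at every point with $t<T$.

**Theorem.** *Assume (G), (H), and either (LL) or (DM), and let $G_\mu(0,\cdot,\cdot)$ be tempered. Then for all $T>0$ and $\beta\ge0$, equation (1) has a unique classical solution on $[0,T]$.*

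This is [1, Theorem 6.2], under the same smoothness and monotonicity hypotheses, with two corrections.

1. **Growth.** In [1] no growth in $\mu$ is prescribed. Then uniqueness fails, and the value function may be infinite or not $C^1$ (Examples 1 and 2). Our condition excludes no game: $G(x,\mu)-G(0,\mu)$ always satisfies it, inherits the other hypotheses, and has the same equilibria as $G$.
2. **The term $\iint V_{\mu\mu}$, present only if $\beta>0$.** We prove that this term, defined through (2), exists and is continuous. Its integrand need not exist as a continuous function (Example 3). With one more derivative on the data it does (Section 7).

Section 7 also extends the equation to $t=T$ when the second derivatives of $G$ are tempered. Without such a condition the integrals in (1) may diverge at $t=T$.

### Previous proofs

Global classical solutions for standard games go back to [8, 9] under Lasry–Lions monotonicity. For nonseparable displacement monotone data they are due to [5]. For games of controls, propagation of monotonicity was proved in [7].

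The proof in [1] propagates monotonicity along a stochastic PDE system, using the Itô–Wentzell formula, and imports estimates from [5, 6]. Under (DM) it first obtains a $\mathbf d_2$-Lipschitz bound. It upgrades this to $\mathbf d_1$ through a representation of $V_{x\mu}$ by three linear forward–backward systems, whose proof is omitted as lengthy. Finally it mollifies the data on Wasserstein space.

Jackson and Mészáros [2] prove a related theorem, with hypotheses on the Lagrangian and $C^5$ data, from third-order estimates on the $N$-player Nash system. The weak-solution theory of [3] uses the classical solutions and the representation formula of [1]. The general local theory of [4] also rests on such a representation.

### What is new

Sections 2–5 contain the whole proof and quote no result on mean field games, backward SDEs or parabolic equations. Three devices replace the machinery above.

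- **One Neumann series** gives differentiability in $\mu$, with no remainder estimates.
- **One Gaussian lemma** gives $V_{y\mu}$, the common-noise term and the a priori bound on $V_{xx}$. Nothing is linearized twice or mollified.
- **One energy estimate** gives the $\mathbf d_1$-bound directly under either monotonicity. There is no propagation theorem and no $\mathbf d_2$ step.

Several ingredients are known. Continuation by a priori bounds is the scheme of [9, 10]. The duality identities come from [11, 12], and our treatment of (LL) follows [1, Section 5.2]. Lemma 1 is the standard link between flat and Lions derivatives [8, 10]. Viewing common noise as a translation is also standard; see [13]. Lemma 2 uses Bismut's integration by parts [14], and smoothing in $y$ by the noise appears in [15].

## 2. Three lemmas

We work on the canonical space of two independent Brownian motions $B,B^0$, and put $W=B+\beta B^0$.

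- $E^1$ integrates over everything except $B^0$.
- A tilde marks an independent copy of $B$, with the same $B^0$, and $\tilde E$ integrates over that copy.
- $E_s$ is conditional expectation at time $s$, realized by integrating over the increments after $s$.
- For a function $\Theta$ of $(x,B,B^0)$, $\mathcal L_\mu(\Theta)$ is its law when $B^0$ is frozen and $x\sim\mu$ is independent of $B$.

The three integrations preserve bounded continuous functions.

**Lemma 1 (secant kernels).** *A function $f$ on $\mathcal P_2$ has a continuous tempered Lions derivative if and only if*
$$f(\nu)-f(\mu)=\int\phi(\mu,\nu,y)\,(\nu-\mu)(dy)$$
*for some $\phi$ with $\phi_y$ continuous and tempered. Then $f_\mu(\mu,y)=\phi_y(\mu,\mu,y)$. One may take $\phi_y=\int_0^1f_\mu(\mu^\theta,y)\,d\theta$, where $\mu^\theta=(1-\theta)\mu+\theta\nu$.*

*Proof.* Let $\xi\sim\mu$, $\eta\sim\nu$ and $\xi_r=\xi+r(\eta-\xi)$. Given $\phi$,
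$$f(\nu)-f(\mu)=\int_0^1E[\phi_y(\mu,\nu,\xi_r)\cdot(\eta-\xi)]\,dr.$$
As $\eta\to\xi$ in $L^2$, we have $\phi_y(\mu,\nu,\xi_r)\to\phi_y(\mu,\mu,\xi)$ in $L^2$. This gives the Lions derivative.

Conversely, move the atom of $(1-\epsilon)\mu+\epsilon\delta_y$ around a closed curve, divide by $\epsilon$, and let $\epsilon\to0$. This gives $\oint f_\mu(\mu,y)\cdot dy=0$, so $f_\mu(\mu,\cdot)$ is a gradient. One passes from $\mu^\theta$ to $\mu^{\theta+\epsilon}$ by moving a fraction $\epsilon$ of the mass along $\xi_r$. Hence
$$\frac d{d\theta}f(\mu^\theta)=\int_0^1E[f_\mu(\mu^\theta,\xi_r)\cdot(\eta-\xi)]\,dr.$$
Integrate in $\theta$. ∎

We call this particular $\phi$, normalized to vanish at $y=0$, the *secant kernel* of $f$.

For a continuous path $\gamma:[0,1]\to\mathbb R^d$, put $\|\gamma\|=|\gamma(1)|+\int_0^1|\gamma|$.

**Lemma 2 (Gaussian smoothing).** *Let $\Psi$ be a continuous functional on paths, let $0<\sigma\le\bar\sigma$, and put $v(z)=E\,\Psi(z+\sigma B)$ for $z\in\mathbb R^d$.*

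*(a) If $\Psi$ is bounded and $|\Psi(\gamma)-\Psi(\gamma')|\le\Lambda\|\gamma-\gamma'\|$ whenever $\gamma(1)=\gamma'(1)$, then $\operatorname{Lip}v\le\Lambda+\sigma^{-1}\sup|\Psi|$.*

*(b) If $|\Psi(\gamma)-\Psi(\gamma')|\le\Lambda(1+\|\gamma\|+\|\gamma'\|)^m\|\gamma-\gamma'\|$ for all $\gamma,\gamma'$, then $v\in C^2$ and*
$$|\nabla^2v(z)|\le C_{d,m,\bar\sigma}\,\Lambda\sigma^{-1}(1+|z|)^m.$$
*If $\Psi$ and $\sigma$ depend continuously on a parameter, with $\Lambda$ locally bounded, then $\nabla^2v$ is jointly continuous.*

*Proof.* Let $\Phi(\gamma)=E\,\Psi(\gamma+\sigma B)$. For $k\in H^1$ with $k(0)=0$, the Cameron–Martin formula reads
$$\Phi(\gamma+k)=E\Big[\Psi(\gamma+\sigma B)\exp\Big(\frac1\sigma\int_0^1\dot k\cdot dB-\frac{|\dot k|_{L^2}^2}{2\sigma^2}\Big)\Big].$$
So $\Phi$ is smooth in such directions, and
$$\partial_k\Phi(\gamma)=\sigma^{-1}E\Big[\Psi(\gamma+\sigma B)\int_0^1\dot k\cdot dB\Big].\tag{3}$$
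Let $g_n(s)=\min(1,4^ns)$. Then $\|1-g_n\|\le4^{-n}$ and $|\dot g_n|_{L^2}=2^n$.

(a) Go from the constant path $z$ to $z+(z'-z)g_0$ using (3). Then go to $z'$ using the hypothesis.

(b) By (3) and the hypothesis, for two such directions $k,l$,
$$|\partial_l\partial_k\Phi(\gamma)|\le C\Lambda\sigma^{-1}(1+\|\gamma\|)^m\,\|l\|\,|\dot k|_{L^2}.$$
Let $Q_n(\gamma)$ be the Hessian of $z\mapsto\Phi(\gamma+zg_n)$ at $0$. By the Cameron–Martin formula, it is jointly continuous in the parameter and in $\gamma$ for $\|\cdot\|$. Second derivatives are symmetric, so for a unit vector $e$,
$$|e\cdot(Q_{n+1}-Q_n)e|=|\partial_{(g_{n+1}-g_n)e}\,\partial_{(g_{n+1}+g_n)e}\Phi|\le C\Lambda\sigma^{-1}(1+\|\gamma\|)^m\,2^{-n}.$$
Thus $Q_n$ converges, uniformly on bounded sets, to a continuous $Q$ obeying the stated bound. The functions $z\mapsto\Phi(zg_n)$ converge locally uniformly to $v$. Their Hessians $Q_n(zg_n)$ converge locally uniformly to $Q(z)$. Hence $\nabla^2v=Q$. ∎

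Now let $b(t,x,\mu)$ be bounded, continuous, and Lipschitz in $(x,\mu)$ for $\mathbf d_1$. The *flow from $(t,x,\mu)$* is
$$X_s=x+W_s-W_t+\int_t^sb(r,X_r,\mu_r)\,dr,\qquad\mu_s=\mathcal L_\mu(X_s).\tag{4}$$
The noise is additive, so Picard iteration solves (4) path by path. By uniqueness, $(X_s,\mu_s)$ is Markov.

On $[t,t+\tau]$, replace $x+B_s-B_t$ in (4) by $\gamma(\frac{s-t}\tau)$, keeping $B^0$ and $(\mu_r)$ fixed. If $b$ is $\kappa$-Lipschitz in $x$, Gronwall's lemma gives
$$|X_s(\gamma)-X_s(\gamma')|\le|\gamma-\gamma'|\big(\tfrac{s-t}\tau\big)+\kappa\tau e^{\kappa\tau}\|\gamma-\gamma'\|.\tag{5}$$
If instead $\gamma$ replaces $\beta(B^0_s-B^0_t)$, then $(\mu_r)$ moves too. Taking the supremum over $(x,B)$ before applying Gronwall's lemma gives (5) again, with $\kappa$ the sum of the two Lipschitz constants.

**Lemma 3 (one-step Itô formula).** *Let $(\mu_s)$ be as in (4). Let $dX=\alpha\,ds+dW$ with $X_t=x$, where $\alpha$ is bounded, continuous and adapted. Suppose $V,V_x,V_{xx},V_\mu,V_{y\mu}$, and $V_{zz}$ if $\beta>0$, are continuous and tempered near time $s$. Then*
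$$\lim_{s'\downarrow s}\frac{E[V(s',X_{s'},\mu_{s'})-V(s',X_s,\mu_s)]}{s'-s}=E\big[(\alpha_s\cdot V_x+\mathcal AV)(s,X_s,\mu_s)\big].$$

*Proof.* Put $f=V(s',\cdot,\cdot)$ and $Z=\beta(B^0_{s'}-B^0_s)$. Make three moves:
$$(X_s,\mu_s)\to(X_s+Z,\mu_s+Z)\to(X_s+Z,\mu_{s'})\to(X_{s'},\mu_{s'}).$$
For the first, condition on the past at time $s$ and apply Itô's formula to $z\mapsto f(X_s+z,\mu_s+z)$.

For the other two, condition also on all of $B^0$. The process $X_r+\beta(B^0_{s'}-B^0_r)$ runs from $X_s+Z$ to $X_{s'}$ with drift $\alpha$ and noise $B$. Apply Itô's formula to $f(\cdot,\mu_{s'})$ along it for the third move.

By Lemma 1, the second increment is $\int\tilde E[\phi(\tilde X^y_{s'})-\phi(\tilde X^y_s+Z)]\,\mu(dy)$. Here $\tilde X^y$ is the flow from $(t,y,\mu)$, and the secant kernel $\phi$ is $C^2$. Apply Itô's formula to $\phi$ in the same way.

Each expected increment is now the expected integral over $[s,s']$ of a continuous tempered quantity. Divide by $s'-s$ and use dominated convergence. ∎

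## 3. Existence for short time

Call $G$ *$L$-admissible*, where $L\ge1$, if $G,G_x,G_{xx},G_\mu,G_{x\mu}$ are continuous, $G_\mu$ is tempered, and $|G_x|,|G_{xx}|,|G_{x\mu}|\le L$. The datum of the Theorem is admissible. So is each time slice of a classical solution.

**Proposition 4.** *Assume (H). There is $\tau_0>0$, depending only on $L$ and $H$, such that (1) has a classical solution on $[T-\tau_0,T]$ for every $L$-admissible $G$.*

*Proof.* **Step 1: characteristics.** We seek $\Theta=(X,Y)$ with
$$\begin{aligned}X_s&=x+W_s-W_t+\int_t^sH_p(\Theta_r,\rho_r)\,dr,\\ Y_s&=E_s\Big[G_x(X_T,\mu_T)+\int_s^TH_x(\Theta_r,\rho_r)\,dr\Big],\end{aligned}\tag{6}$$
where $\rho_s=\mathcal L_\mu(\Theta_s)$ and $\mu_s=\mathcal L_\mu(X_s)$. With $F=(H_p,H_x,G_x)$, this reads
$$\Theta=(x+W-W_t,0)+\mathcal I\,F(\Theta,\rho),\qquad(\mathcal If)_s=\Big(\int_t^sf^1_r\,dr,\ E_s\Big[f^3_T+\int_s^Tf^2_r\,dr\Big]\Big).$$

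Consider continuous functions $\Theta$ of all the variables $(t,s,x,\mu,B,B^0)$, with $T-\tau_0\le t\le s\le T$. Require that $\Theta_s$ depend on the noise only through its increments on $[t,s]$, that $X-x-W+W_t$ be bounded, and that $|Y|\le L+1$. Measure differences in the norm $\sup|X|+\frac1{8L}\sup|Y|$.

In this norm the term $G_x$ contributes at most $\frac14$ to the Lipschitz constant of the right side of (6). The integrals contribute $O(\tau_0)$. For small $\tau_0$, the right side therefore preserves this complete metric space and is a $\frac12$-contraction. Let $\Theta=\Theta^{t,x,\mu}$ be the fixed point. Put $U(t,x,\mu)=Y_t$, which is deterministic.

On $[s,T]$, both $\Theta^{t,x,\mu}$ and $\Theta^{s,X_s,\mu_s}$ solve (6) restarted from the positions $X_s$. The same contraction estimate shows that they coincide. Hence $Y_s=U(s,X_s,\mu_s)$, and $X$ solves (4).

**Step 2: the derivative in $x$.** The flow $(\rho_s)$ does not depend on $x$. Subtracting two copies of (6) gives
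$$\Theta^{x'}-\Theta^x=(x'-x,0)+\mathcal I[a(\Theta^{x'}-\Theta^x)],$$
where $a$ is the average of $F_\theta=\partial_{(x,p)}F$ over the segment from $\Theta^x$ to $\Theta^{x'}$. The operator $\mathcal Ia$ has norm at most $\frac12$. So $\Theta^{x'}-\Theta^x=J(x'-x)$, where the matrix $J=\sum_n(\mathcal Ia)^n(\mathrm{Id},0)$ is bounded and continuous in all variables, including $x'$. Thus $\partial_x\Theta$ exists and is bounded and continuous.

**Step 3: the derivative in $\mu$.** Write $\Theta,\rho$ for the solution from $\mu$, and $\Theta',\rho'$ for the solution from $\nu$. Put $D=\Theta'-\Theta$. We first change the initial law from $\mu$ to $\nu$ with $\Theta$ fixed, and then move $\Theta$ linearly to $\Theta'$. At each time $s$ this gives the exact identity
$$F(\Theta'^x,\rho')-F(\Theta^x,\rho)=\int S_F(y)\,(\nu-\mu)(dy)+A_FD.\tag{7}$$
In the first term, with $\phi$ the secant kernel of $F(\Theta^x,\cdot)$ between $\rho$ and $\mathcal L_\nu(\Theta)$,
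$$S_F(y)=\tilde E\big[\phi(\tilde\Theta^y)-\phi(\tilde\Theta^0)\big].$$
In the second, with $\Xi=\Theta+uD$,
$$A_FD=\int_0^1\Big\{F_\theta(\Xi^x,\mathcal L_\nu\Xi)\,D^x+\int\tilde E\big[F_\rho(\Xi^x,\mathcal L_\nu\Xi,\tilde\Xi^w)\,\tilde D^w\big]\nu(dw)\Big\}\,du.$$

Freeze the coefficients of $A_F$. Then $\mathcal K=\mathcal IA_F$ is a linear operator of norm at most $\frac12$. It acts at fixed $(t,\mu,\nu)$, does not involve $y$, and preserves joint continuity. Since $D=\mathcal KD+\int\mathcal IS_F\,d(\nu-\mu)$, we obtain
$$D=\int\Gamma(y)\,(\nu-\mu)(dy),\qquad\Gamma(y)=\sum_{n\ge0}\mathcal K^n\,\mathcal IS_F(y).\tag{8}$$
By Step 2, $\partial_yS_F$ is bounded and continuous, and hence so is $\partial_y\Gamma$. By Lemma 1, $U_\mu$ exists and is bounded and continuous.

Next, $\tilde\Theta^y_s=(\tilde X^y_s,U(s,\tilde X^y_s,\mu_s))$. By (5), Lemma 2(b) applies to $S_F$ with $\sigma=\sqrt{s-t}$ and $m=0$. So $\partial_y^2S_F$ is continuous for $s>t$ and bounded by $C(s-t)^{-1/2}$, which is integrable in $s$. By (8), $\partial_y^2\Gamma$ is continuous for $t<T$ and bounded by $C(T-t)^{-1/2}$.

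**Step 4: the value function.** The function $\ell=H-p\cdot H_p$ has bounded continuous first derivatives for $|p|\le L+1$. Define
$$V(t,x,\mu)=E\Big[G(X_T,\mu_T)+\int_t^T\ell(\Theta_s,\rho_s)\,ds\Big].\tag{9}$$

*Derivatives in $x$.* Put $P=\partial_xX$. Since $\dot P=\partial_x[H_p(\Theta,\rho)]$, we have $\partial_x[\ell(\Theta,\rho)]=H_xP-Y\dot P$. Since $Y+\int H_x$ is a martingale,
$$V_x=E\Big[Y_TP_T+\int_t^T(H_xP-Y\dot P)\,ds\Big]=Y_tP_t=U.$$
So $V_x,V_{xx},V_{x\mu}$ are bounded and continuous.

*Derivatives in $\mu$ and $y$.* Identity (7) holds equally with $G$ or $\ell$ in place of $F$. With (8), it gives $V(t,x,\nu)-V(t,x,\mu)=\int\psi\,d(\nu-\mu)$, where
$$\psi(y)=E\Big[\big(S_G(y)+A_G\Gamma(y)\big)_T+\int_t^T\big(S_\ell(y)+A_\ell\Gamma(y)\big)_s\,ds\Big].\tag{10}$$
Step 3 applies unchanged to $S_\ell$. It applies to $S_G$ with $m=1$ and constants polynomial in $|x|$, $|\mu|_2$, $|\nu|_2$ and the supremum of the noise. Hence $V_\mu=\psi_y|_{\nu=\mu}$ and $V_{y\mu}=\psi_{yy}|_{\nu=\mu}$ are continuous and tempered away from $t=T$.

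*Derivatives in $z$, if $\beta>0$.* In (4), replace the common noise by a path $\gamma$, with $\tau=T-t$. Let $\Psi(\gamma)$ be the $E^1$-expectation of the bracket in (9), with $Y_s=U(s,X_s,\mu_s)$. By (5), $\Psi$ satisfies the hypothesis of Lemma 2(b) with tempered $\Lambda$. Adding $z$ to $\gamma$ is the same as translating $x$ and $\mu$ by $z$, so
$$V(t,x+z,\mu+z)=E\,\Psi\big(z+\beta\sqrt{T-t}\,B\big).$$
Hence $V_{zz}$ is continuous and tempered away from $t=T$.

*The equation.* By the Markov property, $V(t,x,\mu)=E[V(s,X_s,\mu_s)+\int_t^s\ell\,dr]$. Lemma 3 at time $t$ now shows that $V$ has right time derivative
$$-(\mathcal AV+b\cdot U+\ell)=-(\mathcal AV+H).$$
This expression and $V$ are both continuous. So $V$ is $C^1$ in $t$ and solves (1). ∎

## 4. Uniqueness

**Proposition 5.** *Assume (H), let $V$ be a classical solution, and let $(X_s,\mu_s)$ be the flow (4) of its drift $b$. Then $\Theta_s=(X_s,U(s,X_s,\mu_s))$ solves (6), and (9) holds. Moreover, classical solutions are unique.*

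*Proof.* Let $dX'=\alpha\,ds+dW$ with $X'_t=x'$, as in Lemma 3. Put $Y'_s=U(s,X'_s,\mu_s)$. By Lemma 3 and (1), the continuous function $s\mapsto EV(s,X'_s,\mu_s)$ has the continuous right derivative $E[\alpha_s\cdot Y'_s-H(X'_s,Y'_s,\rho_s)]$. Therefore
$$V(t,x',\mu)=E\Big[G(X'_T,\mu_T)+\int_t^T\big(H(X'_s,Y'_s,\rho_s)-\alpha_s\cdot Y'_s\big)\,ds\Big].\tag{11}$$

Take $\alpha_s=H_p(\Theta_s,\rho_s)$, so that $X'=X+x'-x$. For $x'=x$ this is (9). Now differentiate in $x'$ at $x$. The terms containing $U_x$ cancel, leaving
$$U(t,x,\mu)=E\Big[G_x(X_T,\mu_T)+\int_t^TH_x(\Theta_s,\rho_s)\,ds\Big].$$
With the Markov property, this is (6).

Given two solutions, let $L$ bound $V_x,V_{xx},V_{x\mu}$ for both. By Step 1 above, their characteristics agree on $[T-\tau_0,T]$. By (9), so do the solutions. Repeat backwards in time. ∎

The growth conditions on a competing solution were used only to justify (11).

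## 5. A priori bounds and the end of the proof

**Proposition 6.** *Under the hypotheses of the Theorem, every classical solution on an interval $[t_0,T]\subset[0,T]$ satisfies $|U|+|U_x|+|U_\mu|\le C$, where $C$ depends only on the data and $T$.*

*Proof.* **The bound on $U$.** By (6),
$$\sup|U(t)|\le\sup|G_x|+C_0\int_t^T\big(1+\sup|U(s)|\big)\,ds.$$
Gronwall's lemma bounds $U$. From now on, all derivatives of $H$ listed in (H) are bounded by $C$.

**The bound on $U_x$.** Let $K=1+\sup|U_x|$, $\tau=K^{-4/3}$ and $t'=\min(t+\tau,T)$. Both $b$ and $H_x(x,U,\rho)$ are $CK$-Lipschitz in $x$, and $K\tau\le1$. By (6),
$$U(t,x,\mu)=E\Big[U(t',X_{t'},\mu_{t'})+\int_t^{t'}H_x(\Theta_s,\rho_s)\,ds\Big].$$
If $t'=T$, the bracket is $C$-Lipschitz in $x$, because $U(T)=G_x$.

Otherwise freeze $B^0$ and write the bracket as $\Psi(x+\sqrt\tau B)$, where $|\Psi|\le C$. By (5), Lemma 2(a) applies with $\Lambda=CK^2\tau$. So $U(t,\cdot,\mu)$ has Lipschitz constant at most $C(K^2\tau+\tau^{-1/2})=2CK^{2/3}$.

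It follows that $K\le CK^{2/3}$, so $K\le C$.

**The bound on $U_\mu$.** Fix $t,\mu^1,\mu^2$. Choose $\xi^i\sim\mu^i$, independent of the noise, with $E|\xi^1-\xi^2|=\mathbf d_1(\mu^1,\mu^2)=:\varepsilon$. Let $X^i,Y^i,\mu^i_s,\rho^i_s$ be the characteristics from $(t,\xi^i,\mu^i)$, and put $p^i_s=U(s,\cdot,\mu^i_s)$. We must show that
$$e:=\sup|p^1_t-p^2_t|\le C\varepsilon.$$

Put $\eta_r=\sup|p^1_r-p^2_r|+\mathbf d_1(\mu^1_r,\mu^2_r)$. Then $\mathbf d_1(\rho^1_r,\rho^2_r)\le C\eta_r$. The two drifts are $C$-Lipschitz and differ by at most $C\eta_r$. So the paths from $(s,x,\mu^1_s)$ and $(s,x,\mu^2_s)$ differ by at most $C\int_s^T\eta_r\,dr$, and (6) gives
$$\sup|p^1_s-p^2_s|\le C\,E_s\Big[\mathbf d_1(\mu^1_T,\mu^2_T)+\int_s^T\eta_r\,dr\Big].$$
Take expectations and apply Gronwall's lemma to obtain
$$e\le C\sup_sE\,\mathbf d_1(\mu^1_s,\mu^2_s).\tag{12}$$

Under each monotonicity condition we shall find bounded processes $w,q,M\ge0$ such that, with $N^2=\sup_sEw_s^2+E\int_t^Tq^2$,
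$$\mathbf d_1(\mu^1_s,\mu^2_s)\le C\varepsilon+w_s,\qquad w_s\le C\varepsilon+C\int_t^s(w+q)\,dr,\tag{13}$$
$$M\ge\tfrac{c_0-c_1}2\,q^2-Cw(w+q),\tag{14}$$
$$E\int_t^TM\,ds\le C\varepsilon(e+N).\tag{15}$$
These suffice. By (14), $q^2\le C(M+w^2)$. Then (13), $M\ge0$ and Gronwall's lemma give $N^2\le C\varepsilon^2+CE\int_t^TM$. By (12) and (13), $e\le C(\varepsilon+N)$. So (15) yields $N^2\le C\varepsilon(\varepsilon+N)$. Hence $N\le C\varepsilon$ and $e\le C\varepsilon$.

*Case (LL).* Let $M_s$ be $M^{\rm LL}$ for $(p^i_s,\mu^i_s)$, and put
$$w=E^1|X^1-X^2|,\qquad q_i^2=\int|p^1_s-p^2_s|^2\,d\mu^i_s,\qquad q^2=q_1^2+q_2^2.$$
We have $E^1|Y^1-Y^2|\le q_1+Cw$, which gives (13).

Let $R(x,p)=H(x,p,\rho^1)-H(x,p,\rho^2)$. Taylor's formula and $H_{pp}\le-c_0I$ give
$$M\ge\tfrac{c_0}2q^2+E^1\big[R(X^1,p^2(X^1))-R(X^2,p^1(X^2))\big].$$
Moreover
$$|R_x|\le C(w+q_1),\qquad|R_p|\le Cw+c_1q_1,\qquad E^1|p^2(X^1)-p^1(X^2)|\le Cw+q_2.$$
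So the $R$-term is at least $-c_1q_1q_2-Cw(w+q)$, which proves (14).

Finally, write (11) for the flow $(\mu^i_s)$ and the path $X'=X^j$, and sum with signs $(-1)^{i+j}$:
$$\int\big(V(t,\cdot,\mu^1)-V(t,\cdot,\mu^2)\big)\,d(\mu^1-\mu^2)=E\int\big(G(\cdot,\mu^1_T)-G(\cdot,\mu^2_T)\big)\,d(\mu^1_T-\mu^2_T)+E\int_t^TM\,ds.$$
The left side is at most $e\varepsilon$, and the $G$-term is nonnegative. This proves (15).

*Case (DM).* Comparing $X^1$ with $X^2$ in $L^2$ would bring in $\mathbf d_2(\mu^1,\mu^2)$. Instead, let $(\bar X,\bar Y)$ be the characteristic from $(t,\xi^2,\mu^1)$. It describes the second population moving in the environment of the first.

Since $|\bar X-X^1|+|\bar Y-Y^1|\le C|\xi^1-\xi^2|$, the law $\bar\rho_s$ of $(\bar X_s,\bar Y_s)$ given $B^0$ satisfies $\mathbf d_1(\bar\rho_s,\rho^1_s)\le C\varepsilon$. Thus $(\bar X,\bar Y)$ solves (6) with its own law, up to uniformly $O(\varepsilon)$ errors in the coefficients.

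Let $\delta$ denote differences between $(\bar X,\bar Y,\bar\rho)$ and $(X^2,Y^2,\rho^2)$. Then
$$\begin{aligned}d\,\delta X&=(\delta H_p+O(\varepsilon))\,ds,&\delta X_t&=0,\\ d\,\delta Y&=-(\delta H_x+O(\varepsilon))\,ds+d(\text{martingale}),\quad&\delta Y_T&=\delta G_x+O(\varepsilon).\end{aligned}$$
Put $w^2=E^1|\delta X|^2$ and $q^2=E^1|\delta Y|^2$, and let $M$ be $M^{\rm DM}$ computed with $E^1$. Then (13) follows from the first line. By (H),
$$-E^1[\delta H_p\cdot\delta Y]\ge(c_0-c_1)q^2-Cwq,$$
which gives (14). The product rule gives
$$E\big[\delta X_T\cdot\delta Y_T+\lambda|\delta X_T|^2\big]=-E\int_t^TM\,ds+O(\varepsilon N).$$
By the monotonicity of $G$, the left side is at least $-C\varepsilon N$. This proves (15). ∎

**Proof of the Theorem.** Uniqueness is Proposition 5. For existence, let $L$ be the constant of Proposition 6, enlarged so that $G$ is $L$-admissible. Let $\tau_0$ be the corresponding time in Proposition 4. There is a solution on $[T-\tau_0,T]$.

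Suppose $V$ is a solution on $[t_1,T]$ with $0<t_1\le T-\tau_0$, and put $t_2=t_1+\tau_0/2$. By Proposition 6, $V(t_2)$ is $L$-admissible. Proposition 4 gives a solution on $[t_2-\tau_0,t_2]$ with this terminal value. By uniqueness it agrees with $V$ on $[t_1,t_2]$, so it extends $V$ by $\tau_0/2$. Finitely many steps reach time $0$. ∎

## 6. Why the statement must be corrected

In these examples $d=1$ and $\bar\mu$ is the mean of $\mu$. The Hamiltonian is uniformly concave and depends only on $p$. It comes from a game in which the control is the drift and the fixed-point assumption of [1] is trivial. Conditions (H) and $M^{\rm LL}\ge0$ hold, the latter by concavity.

**Example 1 (nonuniqueness without a growth condition).** Let $\beta>0$, $H=-p^2/2$ and $G=0$. Tychonoff [16] constructed a smooth solution of $u_t=\frac12u_{xx}$ with $u(0,\cdot)=0$ and $u(t,0)\ne0$ for $t>0$. Both $V=0$ and $V=u(\beta^2(T-t),\bar\mu)$ are smooth solutions of (1) with $V_x\equiv0$. This contradicts the literal statement of [1, Theorem 6.2].

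**Example 2 (some condition on $G(0,\cdot)$ is needed).** Let $H=-p^2/2$ and $G=g(\mu)$. The value function, which is the function constructed in [1], is
$$V(t,\mu)=E\,g\big(\mu*\mathcal N(0,T-t)+\beta B^0_{T-t}\big).$$
For $\beta>0$ and $g=\exp(\bar\mu^4)$, it is infinite.

For $\beta=0$, take $g=\sum_{n\ge1}\chi_n(\bar\mu)\sin(k_n\int\zeta_n\,d\mu)$. Here $\zeta_n\ge0$ is a smooth bump in $(n,n+1)$. The $\chi_n$ are smooth bumps in $(0,1)$ whose supports are disjoint and shrink to $0$, with $\|\chi_n\|_{C^2}\to0$. In the derivatives of $g$, the terms containing a factor $k_n$ form locally finite sums in the new variables. So $g\in C^2$ for any choice of $(k_n)$.

Put $Z_n=\zeta_n*\mathcal N(0,T)$, so that $Z_n'>0$ on $[0,1]$. For $m$ in the support of $\chi_n$,
$$V_\mu(0,\delta_m,0)=k_n\chi_n(m)\cos(k_nZ_n(m))\,Z_n'(0)+O(1).$$
If $k_n$ grows fast enough, this is unbounded as $m\to0$. So $V$ is not $C^1$.

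**Example 3 (no continuous $V_{\mu\mu}$).** Take $T=\frac14$ and
$$H(p)=-\tfrac12p^2-\tfrac25|p|^{5/2},\qquad G(x,\mu)=\int\cos(x-y)\,\mu(dy).$$
All derivatives of $G$ are bounded. Condition (LL) holds because its $G$-term equals $|\int e^{iy}\,d(\mu^1-\mu^2)|^2$.

Let $V$ be the solution for $\beta=0$. By uniqueness, it is invariant under simultaneous translation, and simultaneous reflection, of $x$ and $\mu$. So $V_{zz}=0$, and $V$ is the solution for every $\beta$. We may therefore compute with $\beta=0$.

Let $\xi$ be uniform on $[-\pi,\pi]$. Start the flow at time $0$ from $X_0=\xi-\varepsilon\sin\xi$, with law $\mu^\varepsilon$ and $\varepsilon\ge0$. By symmetry, $G(x,\mu_T)=a\cos x$ with $a=E\cos X_T$. By (6), $Y_s=-aE_s\sin X_T$. Itô's formula gives
$$a=e^{-T/2}E\cos X_0+\int_0^Te^{-(T-s)/2}E\big[(Y_s+Y_s|Y_s|^{1/2})\sin X_s\big]\,ds.$$
Since $|Y|\le|a|\le1$, we get $|a|\le\varepsilon+2T|a|$, so $|a|\le2\varepsilon$. Hence
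$$X_s=\xi+B_s+O(\varepsilon),\qquad Y_s=-ae^{-(T-s)/2}\sin(\xi+B_s)+O(\varepsilon^2).$$
Substituting, we find constants $k_1,k_2>0$ with
$$a=\tfrac12e^{-T/2}\varepsilon-k_1a-k_2a|a|^{1/2}+O(\varepsilon^2).$$
By (9), it follows that for some $k,k'>0$,
$$V(0,0,\mu^\varepsilon)=e^{-T/2}a+O(\varepsilon^2)=k\varepsilon-k'\varepsilon^{3/2}+O(\varepsilon^2).$$
If $V_{\mu\mu}$ existed and were continuous, the left side would be $C^2$ in $\varepsilon$. It is not.

The corresponding gap in [1] is the last step of the proof of Theorem 6.1(iii). There a limit of solutions with mollified data is asserted to be classical.

## 7. Further regularity

This section is not needed for the Theorem. It recovers the literal notion of solution in [1] under additional assumptions.

**Proposition 7.** *In the Theorem, suppose $G_{y\mu}$ and $G_{\mu\mu}$ are tempered.*

*(a) All derivatives in (1) extend continuously to $t=T$, and (1) holds there.*

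*(b) Suppose also that $H,H_x,H_p,G_x$ have continuous second derivatives, bounded when $p$ is bounded. Then $V_{\mu\mu}$ exists and is continuous, so (2) holds term by term.*

*Proof.* (a) Only $V_{y\mu}$ and $V_{zz}$ need attention, since $V_t$ is then given by (1). Let $\tau=T-t$; implied constants are tempered.

The $X$-component of $\Gamma=\mathcal I(S_F+A_F\Gamma)$ is a time integral, so its second $y$-derivative is $O(\sqrt\tau)$. Hence every term of (10) except $S_G$ contributes $O(\sqrt\tau)$ to $V_{y\mu}$.

Consider the two functionals $\Psi$ that produce $\partial_y^2S_G$ and $V_{zz}$. By (5), the integral $\int_t^Tb\,dr$ has size and Lipschitz constant $O(\tau)$ as a function of $\gamma$. Deleting the drift and the running cost therefore changes each $\Psi$ by a functional that satisfies Lemma 2(b) with $\Lambda=O(\tau)$. This changes the Hessians by $O(\sqrt\tau)$. What remains are Gaussian averages of $G_{y\mu}$ and $G_{zz}$, which converge by dominated convergence.

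(b) Set $x'=x$ and $\nu=\mu$ in Steps 2 and 3. Then $\partial_x\Theta$ and $\partial_\mu\Theta=\partial_y\Gamma$ are Neumann series $\sum f_n$. By (7) applied to $F_\theta$ and $F_\rho$, their coefficients now have bounded continuous first derivatives. We treat $\partial_x\Theta$ first, since it enters the first term of the other series.

Use the product rule and the formula $\partial_\mu\int f(w,\mu)\,\mu(dw)=f_w+\int f_\mu\,d\mu$. In the norm of Step 1, they give $|f_n|+|\partial_yf_n|\le C2^{-n}$ and
$$|\partial_xf_{n+1}|\le\tfrac12|\partial_xf_n|+C|f_n|,\qquad|\partial_\mu f_{n+1}|\le\tfrac12|\partial_\mu f_n|+C(|f_n|+|\partial_xf_n|).$$
So the differentiated terms are $O(n^22^{-n})$. Hence $\Theta$ and $U$ have bounded continuous second derivatives.

Formula (10) for $V_\mu$ can then be differentiated once more under the expectation, giving a continuous tempered $V_{\mu\mu}$. Each slice $V(t)$ inherits the regularity assumed of $G$, and $\tau_0$ is unchanged. The conclusion therefore passes through the continuation argument. ∎
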